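\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\p}{\vec{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}


\title[Decay and vanishing for anisotropic equations]{A short proof of the decay and vanishing of solutions to critical anisotropic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of V\'etois's decay estimates and vanishing theorem for finite energy solutions of anisotropic Laplace equations with critical growth. We show that a bound for the solution and its derivatives in a half-space improves by a factor of two when the half-space is translated by an explicit distance. The three cases of the theorem are then the three possible behaviors of one geometric series. The gradient estimates are proved along the way, and the only result we quote is the anisotropic Sobolev inequality. The argument also gives exponential decay in the borderline directions and requires no upper bound on the largest exponent.
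\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Fix $n\ge2$ and exponents $\p=(p_1,\dots,p_n)\in(1,\infty)^n$ whose harmonic mean $p:=n/\sum_i p_i^{-1}$ is smaller than $n$. Set
$$p_+:=\max_ip_i,\qquad p_*:=\frac{(n-1)p}{n-p},\qquad p^*:=\frac{np}{n-p},$$
and write $\Delta_{\p}u:=\sum_i\partial_i\big(A_i(\partial_iu)\big)$, where $A_i(\xi):=|\xi|^{p_i-2}\xi$. This note deals with the behavior at infinity of weak solutions, of arbitrary sign, to
\begin{equation}\label{Eq1}
-\Delta_{\p}u=f(x,u)\quad\text{in }\R^n,\qquad u\in D^{1,\p}(\R^n),
\end{equation}
where the Carath\'eodory function $f$ satisfies, for some $\Lambda>0$,
\begin{equation}\label{Eq2}
|f(x,s)|\le\Lambda|s|^{p^*-1}\quad\text{for a.e. }x\in\R^n\text{ and every }s\in\R.
\end{equation}
The space $D^{1,\p}(\R^n)$ is obtained by completing $C_c^\infty(\R^n)$ in the norm $\sum_i\|\partial_iw\|_{L^{p_i}}$. It embeds in $L^{p^*}(\R^n)$ by the inequality of Troisi~\cite{Tro}: there is $C=C(n,\p)$ such that
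\begin{equation}\label{Sob}
\int_{\R^n}|w|^{p^*}dx\le C\bigg(\sum_{i=1}^n\int_{\R^n}|\partial_iw|^{p_i}dx\bigg)^{\frac{n}{n-p}}\quad\text{for all }w\in D^{1,\p}(\R^n).
\end{equation}
The model solutions of \eqref{Eq1} are the suitably rescaled extremals of \eqref{Sob}, whose existence for $p_+<p^*$ goes back to El~Hamidi--Rakotoson~\cite{ElHRak}.

\medskip
Our purpose is to give a simple proof of the following result, which gathers Theorems~1.1, 1.2 and~1.3 of V\'etois~\cite{Vet}.

\begin{theorem}[V\'etois]\label{Th1}
Let $u$ solve \eqref{Eq1}, with $f$ satisfying \eqref{Eq2}. For an exponent $q$ and a set of indices $\mathcal I$, consider the estimate
\begin{equation}\label{Decay}
|u(x)|^q+\sum_{i=1}^n|\partial_iu(x)|^{p_i}\le C_q\bigg(1+\sum_{i\in\mathcal I}|x_i|^{\frac{qp_i}{q-p_i}}\bigg)^{-1}\quad\text{for a.e. }x\in\R^n,
\end{equation}
with $C_q=C(n,\p,\Lambda,u,q)$.
\begin{enumerate}
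\item If $p_+<p_*$, then \eqref{Decay} holds with $\mathcal I=\{1,\dots,n\}$ and $q=p_*$.
\item If $p_+=p_*$, then \eqref{Decay} holds with $\mathcal I=\{1,\dots,n\}$ and every $q>p_*$.
\item If $p_*<p_+<p^*$, then there are $q_0=q_0(n,\p)<p_+$ and $R_0=R_0(n,\p,\Lambda,u)$ such that $u(x)=0$ whenever $\sum_{i:\,p_i>q_0}|x_i|\ge R_0$, and \eqref{Decay} holds with $\mathcal I=\{i:p_i\le q_0\}$ and every $q>q_0$.
\end{enumerate}
\end{theorem}

It turns out to be easier to prove a stronger statement, one coordinate at a time. Define
$$M_u:=\max\big(|u|^{p_*},|\partial_1u|^{p_1},\dots,|\partial_nu|^{p_n}\big).$$

\begin{theorem}\label{Th2}
Let $u$ solve \eqref{Eq1}, with $f$ satisfying \eqref{Eq2}. Then $u$ is bounded and Lipschitz continuous, and there are constants $C,c,R_1>0$, depending only on $n$, $\p$, $\Lambda$ and $u$, such that the following holds for each index $j$.
\begin{enumerate}
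\item If $p_j<p_*$, then $M_u(x)\le C\big(1+|x_j|^{\frac{p_*p_j}{p_*-p_j}}\big)^{-1}$ for a.e. $x\in\R^n$.
\item If $p_j=p_*$, then $M_u(x)\le Ce^{-c|x_j|}$ for a.e. $x\in\R^n$.
\item If $p_j>p_*$, then $u(x)=0$ whenever $|x_j|\ge R_1$.
\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{Th1}(iii) holds with $q_0=p_*$ and without the assumption $p_+<p^*$. The number $q_0$ constructed in~\cite{Vet} is at least $p_*$. We make no claim of optimality when $p_+\ge p_*$.

\medskip
The only earlier proof of Theorem~\ref{Th1} that we know is the original one. It starts from bounds in $L^\infty$ and in weak $L^{p_*-1}$, and from a non-sharp decay estimate obtained by blow-up, as V\'etois~\cite{Vet3} did for the $p$--Laplacian. Its core is a Moser iteration, inspired by C\^irstea--V\'etois~\cite{CirVet}, in which each Lebesgue exponent gives rise to as many as $n$ new ones. The resulting tree of exponents is analyzed separately for the vanishing result, for the decay when $p_+\ge p_*$, and for the decay when $p_+<p_*$. The derivatives are handled by quoting the gradient estimates of Lieberman~\cite{Lie}.

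\medskip
From that proof we keep the two initial bounds, which we reprove, and the change of scale that preserves the second of them. Everything else is replaced by the implication
\begin{equation}\label{Step}
M_u\le\lambda\ \text{ a.e. in }\{|x_j|>a\}\ \Longrightarrow\ M_u\le\frac\lambda2\ \text{ a.e. in }\Big\{|x_j|>a+R\lambda^{\frac1{p_*}-\frac1{p_j}}\Big\},
\end{equation}
valid for a fixed $R$, all $\lambda>0$ and all large $a$. The reason for \eqref{Step} is as follows. After rescaling to $\lambda=1$, the solution is bounded by $1$ and the right-hand side is small, so the gradient is small deep inside the half-space. The solution is then small there too, for otherwise it would have a level set too large for the weak $L^{p_*-1}$ bound. Letting the size of the solution dictate the geometry in this way is in the spirit of DiBenedetto's intrinsic scaling~\cite{DiB}. Theorem~\ref{Th2} follows by summing the displacements in \eqref{Step} over dyadic values of $\lambda$.

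\medskip
Since the hypothesis of \eqref{Step} already contains a gradient bound, we only have to improve such a bound, and no interior regularity theorem is needed. This is useful, because Bousquet--Brasco~\cite[Remark~1.4]{BouBra} have questioned the proof in~\cite{Lie}, while their own Lipschitz estimate and that of Byun--Kim~\cite{ByuKim} are restricted to $p_i\ge2$. Our gradient bounds come from doubling a single variable. This device is due to Kruzhkov~\cite{Kru}; see also Brandt~\cite{Bra} for linear elliptic equations and Tersenov--Tersenov~\cite{TerTer} for anisotropic Dirichlet problems. We use it in integral form. To localize it, we combine an energy argument of the kind used for dead cores (see Antontsev--D\'iaz--Shmarev~\cite{AntDiaShm}) with a choice of point as in the doubling lemma of Pol\'a\v{c}ik--Quittner--Souplet~\cite{PolQuiSou}.

\medskip
Section~\ref{Sec2} contains the two initial bounds and Section~\ref{Sec3} the gradient estimates. The implication \eqref{Step} and both theorems are proved in Section~\ref{Sec4}.

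\section{Preliminary results}\label{Sec2}

In this section and in Section~\ref{Sec4}, $u\not\equiv0$ is a solution of \eqref{Eq1} with $f$ satisfying \eqref{Eq2}. The next lemma is known for $p_+<p^*$ (see \cite{ElHRak,FraGazKaw} and \cite[Lemma~3.1]{Vet}). We prove its first part by De~Giorgi's truncation argument, and its second part by a condensed form of the argument of V\'etois~\cite[Lemma~2.2]{Vet3}.

\begin{lemma}\label{Lem1}
The function $u$ is bounded, and there is $K=K(n,\p,\Lambda,u)$ such that
\begin{equation}\label{Weak}
\meas(\{|u|>h\})\le Kh^{1-p_*}\quad\text{for all }h>0.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem1}]
Put $\kappa:=n/(n-p)>1$. Since $f(\cdot,u)\in L^{p^*/(p^*-1)}(\R^n)$, every element of $D^{1,\p}(\R^n)$ is an admissible test function. Let $w$ be either $(|u|-h)_+$ or $\min(|u|,h)$, with $h>0$. Testing \eqref{Eq1} with $\sgn(u)w$ gives $\sum_i\int|\partial_iw|^{p_i}\le\Lambda\int|u|^{p^*-1}w$, so that by \eqref{Sob},
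\begin{equation}\label{Trunc}
\int_{\R^n}w^{p^*}dx\le C_1\bigg(\int_{\R^n}|u|^{p^*-1}w\,dx\bigg)^\kappa,\qquad C_1=C_1(n,\p,\Lambda).
\end{equation}

For $H>0$ and $k\ge0$, let $w_k:=(|u|-(2-2^{-k})H)_+$ and $I_k:=\int w_k^{p^*}$. Where $w_{k+1}>0$, we have $w_k>2^{-k-1}H$, and hence $|u|\le w_k+2H\le2^{k+3}w_k$. Thus \eqref{Trunc} yields $I_{k+1}\le Cb^kI_k^\kappa$, with $C$ and $b>1$ independent of $H$ and $k$. Choose $H$ so large that $CI_0^{\kappa-1}\le b^{-1/(\kappa-1)}$. By induction, $I_k\le b^{-k/(\kappa-1)}I_0\to0$, and so $|u|\le2H$.

Next, let $J(h):=\int|u|^{p^*-1}\min(|u|,h)$. This function is positive, bounded and concave on $(0,\infty)$, and it tends to $0$ as $h\to0$. For a.e. $h$, \eqref{Trunc} gives
$$J(h)-hJ'(h)=\int_{\{|u|\le h\}}|u|^{p^*}dx\le C_1J(h)^\kappa.$$
Therefore the locally Lipschitz function $F(h):=h^{\kappa-1}\big(J(h)^{1-\kappa}-C_1\big)$ satisfies
$$F'(h)=(\kappa-1)h^{\kappa-2}\bigg(\frac{J(h)-hJ'(h)}{J(h)^\kappa}-C_1\bigg)\le0.$$
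Pick $h_0$ so small that $F(h_0)>0$. For $h\le h_0$, we get $(h/J(h))^{\kappa-1}\ge F(h)\ge F(h_0)$. As $J$ is bounded, it follows that $J(h)\le Ch$ for all $h>0$. Using \eqref{Trunc} once more, we find $h^{p^*}\meas(\{|u|>h\})\le C_1(Ch)^\kappa$. This is \eqref{Weak}, since $p^*-\kappa=p_*-1$.
\end{proof}

\section{The gradient estimates}\label{Sec3}

The goal of this section is the following analogue of Landau's inequality $\|v'\|_\infty^2\le2\|v\|_\infty\|v''\|_\infty$. We write $p_i':=p_i/(p_i-1)$.

\begin{lemma}\label{Lem2}
Let $\eps$ be any positive number, and let $\Omega$ be $\R^n$ or an open half-space. Suppose that $v\in D^{1,\p}(\R^n)$ is a weak solution of $\Delta_{\p}v=g$ in $\Omega$, with $|v|\le1$ and $|g|\le\eps$ a.e. in $\Omega$.
\begin{enumerate}
\item If $\Omega=\R^n$, then a.e. in $\R^n$,
\begin{equation}\label{Grad}
|\partial_iv|^{p_i}\le4p_i'\eps\quad\text{for }i=1,\dots,n.
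\end{equation}
\item If $\Omega$ is a half-space and $\max_i|\partial_iv|\le1$ a.e. in $\Omega$, then \eqref{Grad} holds a.e. in $\Omega_R:=\{x\in\Omega:\dist(x,\partial\Omega)>R\}$, for some $R=R(n,\p,\eps)$.
\end{enumerate}
\end{lemma}

After relabeling the coordinates, it is enough to treat $i=1$. Define $\delta,T>0$ and $\omega:[0,\infty)\to[0,\infty)$ by
$$\delta^{p_1}=4p_1'\eps,\qquad2\eps T=\delta^{p_1-1},\qquad\omega(r):=\int_0^r\big(2\eps(T-r')_+\big)^{\frac1{p_1-1}}dr'.$$
Then $0\le\omega'\le\delta$, and $\omega(r)=\delta T/p_1'=2$ for $r\ge T$. For $z=(s,t,x')\in\R\times\R\times\R^{n-1}$, write $X:=(s,x')$ and $Y:=(t,x')$. On the convex open set $\widehat\Omega:=\{z:X,Y\in\Omega\}$, let
$$\phi(z):=\big(v(X)-v(Y)-\omega(|s-t|)\big)_+.$$
Note that $0\le\phi\le2$, and that $\phi=0$ outside the strip $S:=\{|s-t|<T\}$. Where $\phi$ vanishes, we have $v(X)-v(Y)\le\delta|s-t|$. So we have to show that $\phi=0$ a.e. in case (i), and that $\phi(z)=0$ whenever $X,Y\in\Omega_R$ in case (ii).

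\medskip
Let $\xi:=\sgn(s-t)\,\omega'(|s-t|)$. Almost everywhere in $\{\phi>0\}$, we have $\nabla\phi=P-Q$, where
\begin{align*}
P&:=\big(\partial_1v(X),\,\xi,\,\partial_2v(X),\dots,\partial_nv(X)\big),\\
Q&:=\big(\xi,\,\partial_1v(Y),\,\partial_2v(Y),\dots,\partial_nv(Y)\big).
\end{align*}
Let $\mathcal A:\R^{n+1}\to\R^{n+1}$ act on the successive coordinates by $A_1,A_1,A_2,\dots,A_n$, and put $V:=\mathcal A(P)-\mathcal A(Q)$. Since each $A_i$ is increasing, $V\cdot\nabla\phi\ge0$ a.e. Both parts of Lemma~\ref{Lem2} rest on the next inequality.

\begin{lemma}\label{Lem3}
For every Lipschitz function $\eta\ge0$ with compact support in $\widehat\Omega$,
\begin{equation}\label{Energy}
\int_{\widehat\Omega}(2\eps\phi+V\cdot\nabla\phi)\,\eta\,dz\le\int_{\widehat\Omega}\phi\,|V|\,|\nabla\eta|\,dz.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem3}]
Let $\psi:=\phi\eta$. For a.e. $t$, the function $(s,x')\mapsto\psi(s,t,x')$ is bounded, has compact support in $\Omega$, and has its $i$-th derivative in $L^{p_i}$ for each $i$. By mollification, it is an admissible test function in the equation for $v$. Integrating in $t$, and then repeating the argument with the roles of $s$ and $t$ exchanged, we get
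\begin{align*}
\int\Big(A_1(\partial_1v(X))\,\partial_s\psi+\sum_{i\ge2}A_i(\partial_iv(X))\,\partial_{x_i}\psi\Big)dz&=-\int g(X)\,\psi\,dz,\\
\int\Big(A_1(\partial_1v(Y))\,\partial_t\psi+\sum_{i\ge2}A_i(\partial_iv(Y))\,\partial_{x_i}\psi\Big)dz&=-\int g(Y)\,\psi\,dz.
\end{align*}
On almost every line parallel to the $s$-axis or the $t$-axis, $\psi$ is absolutely continuous and vanishes both at $s=t$ and outside $S$. Since $A_1(\xi)=2\eps\big(T\sgn(s-t)-(s-t)\big)$ in $S$, integration by parts on each side of $\{s=t\}$ gives
$$\int A_1(\xi)\,(\partial_s\psi-\partial_t\psi)\,dz=4\eps\int\psi\,dz.$$
Subtracting the last two identities from the first, we arrive at
$$\int V\cdot\nabla\psi\,dz=\int\big(g(Y)-g(X)-4\eps\big)\psi\,dz\le-2\eps\int\psi\,dz.$$
It remains to write $\nabla\psi=\eta\nabla\phi+\phi\nabla\eta$.
\end{proof}

In the rest of this section, $C$ stands for constants depending only on $n$, $\p$ and $\eps$.

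\begin{proof}[Proof of Lemma~\ref{Lem2}(i)]
We have $|V|\le C+G$, where $G(z):=\sum_i\big(|\partial_iv(X)|^{p_i}+|\partial_iv(Y)|^{p_i}\big)$ is integrable on $S$. Apply \eqref{Energy} with $\eta=(e^{-\mu|z|}-\nu)_+$, where $\mu,\nu>0$. Discarding the term $V\cdot\nabla\phi$ and letting $\nu\to0$, we obtain
$$(2\eps-C\mu)\int\phi\,e^{-\mu|z|}dz\le2\mu\int_SG\,dz.$$
Letting $\mu\to0$ shows that $\phi=0$ a.e.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem2}(ii)]
Now $|P|,|Q|\le C$, and $\phi$ is $L$-Lipschitz in $\widehat\Omega$ for some $L=L(n,\p,\eps)\ge1$. Set
$$\sigma:=\max(2,p_1',\dots,p_n'),\qquad N:=2\sigma(n+1),\qquad\theta:=\frac1{2\sigma-1}\in(0,1).$$
On bounded intervals, each $A_i$ is increasing and H\"older continuous with exponent $1/(\sigma-1)$. Hence $|V|^\sigma\le C\,V\cdot(P-Q)$. Let $\zeta\ge0$ be Lipschitz with compact support in $\widehat\Omega$. By \eqref{Energy} with $\eta=\zeta^N$,
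\begin{align*}
E:=\int_{\{\phi>0\}}\big(\phi+|V|^\sigma\big)\zeta^Ndz&\le C\int\phi\,|V|\,\zeta^{N-1}|\nabla\zeta|\,dz\\
&=C\int\big(|V|^\sigma\zeta^N\big)^{\frac1\sigma}\big(\phi\,\zeta^N\big)^{1-\frac1\sigma-\frac1N}\big(\phi^{2n+3}|\nabla\zeta|^N\big)^{\frac1N}dz.
\end{align*}
In H\"older's inequality on $\{\phi>0\}$, the first two factors contribute at most $E^{1-1/N}$. Therefore
\begin{equation}\label{Super}
\int\phi\,\zeta^Ndz\le E\le C\int\phi^{2n+3}|\nabla\zeta|^Ndz.
\end{equation}

Let $R=4\ell$ with $\ell\ge2$, and suppose that $\phi(z_0)>0$ at a point $z_0$ for which $X,Y\in\Omega_R$. We show that this forces $\ell\le C$, which will finish the proof. The closed ball $\overline B(z_0,4\ell)$ lies in $\widehat\Omega$. Let $z_1$ maximize $\phi(z)^\theta-|z-z_0|/\ell$ on this ball, and put
$$m:=\phi(z_1),\qquad d:=\ell m^\theta.$$
Comparison with $z_0$ gives $0<m\le2$ and $|z_1-z_0|<d<2\ell$. Thus $\overline B(z_1,d)\subset B(z_0,4\ell)$, and by maximality,
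$$\phi(z)^\theta\le m^\theta+|z-z_1|/\ell\le2m^\theta\quad\text{for }z\in B(z_1,d).$$
Take $\zeta(z):=(1-|z-z_1|/d)_+$. Since $d\ge m$, we have $\phi\ge m/2$ and $\zeta\ge1/2$ on the ball $B(z_1,m/(2L))$ of $\R^{n+1}$. As $N-n-1=(n+1)/\theta$, the inequality \eqref{Super} yields
$$m^{n+2}\le Cm^{2n+3}d^{\,n+1-N}=Cm^{n+2}\ell^{-(n+1)/\theta}.$$
Hence $\ell\le C$.
\end{proof}

\section{The decay estimates and the vanishing result}\label{Sec4}

For $\lambda>0$, we rescale as in~\cite[Section~7]{Vet}:
$$u_\lambda(y):=\lambda^{-1/p_*}u(x),\qquad\text{where }x_i=\lambda^{\frac1{p_*}-\frac1{p_i}}y_i\text{ for }i=1,\dots,n.$$
Then $\partial_iu_\lambda(y)=\lambda^{-1/p_i}\partial_iu(x)$ and $\Delta_{\p}u_\lambda(y)=\lambda^{(1-p_*)/p_*}\Delta_{\p}u(x)$. In view of \eqref{Eq2}, this gives
\begin{equation}\label{Scale}
M_{u_\lambda}(y)=\lambda^{-1}M_u(x),\qquad|\Delta_{\p}u_\lambda(y)|\le\Lambda|u(x)|^{p^*-p_*}|u_\lambda(y)|^{p_*-1}.
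\end{equation}
The Jacobian of $y\mapsto x$ is $\lambda^{n/p_*-n/p}=\lambda^{(1-p_*)/p_*}$, so \eqref{Weak} is preserved:
\begin{equation}\label{WeakScale}
\meas(\{|u_\lambda|>h\})\le Kh^{1-p_*}\quad\text{for all }h,\lambda>0.
\end{equation}

For $\lambda=\|u\|_{L^\infty}^{p_*}$, Lemma~\ref{Lem2}(i) applies to $u_\lambda$ with $\eps=\Lambda\|u\|_{L^\infty}^{p^*-p_*}$. Consequently $u$ is Lipschitz continuous and $M_u$ is bounded. Since $u\in L^{p^*}(\R^n)$, it also follows that $u(x)\to0$ as $|x|\to\infty$.

\begin{lemma}\label{Lem4}
There are $\rho,R>0$, depending only on $n$, $\p$, $\Lambda$ and $u$, such that \eqref{Step} holds for all $a\ge\rho$, $\lambda>0$ and $j\in\{1,\dots,n\}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem4}]
Choose successively $\gamma\in(0,1/2]$, $\eps>0$ and $\rho>0$ so that
$$(4n\gamma)^{-n}>4^{p_*-1}K,\qquad4p_i'\eps\le\gamma^{p_i}\ \text{ for all }i,\qquad\Lambda|u(x)|^{p^*-p_*}\le\eps\ \text{ for }|x|>\rho.$$
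Let $R=R(n,\p,\eps)$ be given by Lemma~\ref{Lem2}(ii). Assume that $M_u\le\lambda$ a.e. in $\{x_j>a\}$, and let $\Omega$ be the corresponding half-space in the variable $y$. By \eqref{Scale}, we have $M_{u_\lambda}\le1$ and $|\Delta_{\p}u_\lambda|\le\eps$ a.e. in $\Omega$. Lemma~\ref{Lem2}(ii) gives $\max_i|\partial_iu_\lambda|\le\gamma$ a.e. in $\Omega_R$.

If $|u_\lambda(y)|>1/2$ at some $y\in\Omega_R$, then $|u_\lambda|>1/4$ on the cube $y+(0,1/(4n\gamma))^n\subset\Omega_R$. This contradicts \eqref{WeakScale}, by the choice of $\gamma$. Hence $|u_\lambda|\le1/2$ in $\Omega_R$, and so $M_{u_\lambda}\le1/2$ a.e. in $\Omega_R$. In the original variables, $M_u\le\lambda/2$ a.e. in $\{x_j>a+R\lambda^{1/p_*-1/p_j}\}$. The half-space $\{x_j<-a\}$ is handled by reflection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
We have seen that $u$ is bounded and Lipschitz continuous. Fix $j$, and for $k\ge0$ set
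$$\beta:=\frac1{p_j}-\frac1{p_*},\qquad\lambda_k:=2^{-k}\|M_u\|_{L^\infty},\qquad a_k:=\rho+R\lambda_0^{-\beta}\sum_{l=0}^{k-1}2^{l\beta}.$$
By Lemma~\ref{Lem4} and induction on $k$,
\begin{equation}\label{Ind}
M_u\le\lambda_k\quad\text{a.e. in }\{|x_j|>a_k\}.
\end{equation}
If $\beta<0$, then $a_k$ increases to a finite limit, and (iii) follows.

Suppose that $\beta\ge0$. To each $x$ with $0<M_u(x)\le\lambda_0$, associate the integer $k\ge1$ such that $\lambda_k<M_u(x)\le\lambda_{k-1}$. By \eqref{Ind}, we have $|x_j|\le a_k$ for almost every such $x$. If $\beta=0$, then $a_k=\rho+Rk$, so that $M_u(x)\le\lambda_02^{1+(\rho-|x_j|)/R}$. This is (ii). If $\beta>0$, then $a_k\le C\lambda_{k-1}^{-\beta}\le CM_u(x)^{-\beta}$, so that $|x_j|^{1/\beta}M_u(x)$ is bounded. This is (i), because $M_u$ is bounded and $1/\beta=p_*p_j/(p_*-p_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Take $q_0:=p_*$ and $R_0:=nR_1$. The vanishing assertion follows from Theorem~\ref{Th2}(iii). In all three cases, $\mathcal I=\{i:p_i\le p_*\}$ and $q\ge p_*$. Since $u$ is bounded, the left-hand side of \eqref{Decay} is at most a constant multiple of the bounded function $M_u$. It remains to check that $|x_i|^{qp_i/(q-p_i)}M_u(x)$ is bounded for each $i\in\mathcal I$. If $p_i<p_*$, this follows from Theorem~\ref{Th2}(i), because $qp_i/(q-p_i)\le p_*p_i/(p_*-p_i)$. If $p_i=p_*$, then $q>p_*$, and it follows from Theorem~\ref{Th2}(ii).
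\end{proof}

\begin{thebibliography}{99}

\bibitem{AntDiaShm} S.~N. Antontsev, J.~I. D\'iaz, and S. Shmarev, \emph{Energy methods for free boundary problems}, Birkh\"auser, Boston, 2002.

\bibitem{BouBra} P. Bousquet and L. Brasco, \emph{Lipschitz regularity for orthotropic functionals with nonstandard growth conditions}, Rev. Mat. Iberoam. \textbf{36} (2020), 1989--2032; arXiv:1810.03837.

\bibitem{Bra} A. Brandt, \emph{Interior estimates for second-order elliptic differential (or finite-difference) equations via the maximum principle}, Israel J. Math. \textbf{7} (1969), 95--121.

\bibitem{ByuKim} S.-S. Byun and H. Kim, \emph{Lipschitz regularity for anisotropic fully nonlinear equations with nonstandard growth}, arXiv:2507.05712.

\bibitem{CirVet} F.~C. C\^irstea and J. V\'etois, \emph{Fundamental solutions for anisotropic elliptic equations: existence and a priori estimates}, Comm. Partial Differential Equations \textbf{40} (2015), 727--765.

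\bibitem{DiB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, New York, 1993.

\bibitem{ElHRak} A. El~Hamidi and J.-M. Rakotoson, \emph{Extremal functions for the anisotropic Sobolev inequalities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 741--756.

\bibitem{FraGazKaw} I. Fragal\`a, F. Gazzola, and B. Kawohl, \emph{Existence and nonexistence results for anisotropic quasilinear elliptic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 715--734.

\bibitem{Kru} S.~N. Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 329--346.

\bibitem{Lie} G.~M. Lieberman, \emph{Gradient estimates for anisotropic elliptic equations}, Adv. Differential Equations \textbf{10} (2005), 767--812.

\bibitem{PolQuiSou} P. Pol\'a\v{c}ik, P. Quittner, and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems. I. Elliptic equations and systems}, Duke Math. J. \textbf{139} (2007), 555--579.

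\bibitem{TerTer} Al.~S. Tersenov and Ar.~S. Tersenov, \emph{The problem of Dirichlet for anisotropic quasilinear degenerate elliptic equations}, J. Differential Equations \textbf{235} (2007), 376--396.

\bibitem{Tro} M. Troisi, \emph{Teoremi di inclusione per spazi di Sobolev non isotropi}, Ricerche Mat. \textbf{18} (1969), 3--24.

\bibitem{Vet} J. V\'etois, \emph{Decay estimates and a vanishing phenomenon for the solutions of critical anisotropic equations}, Adv. Math. \textbf{284} (2015), 122--158; arXiv:1410.0634.

\bibitem{Vet3} J. V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$--Laplace equations}, J. Differential Equations \textbf{260} (2016), 149--161; arXiv:1407.6336.

\end{thebibliography}

\end{document}
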